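\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bfseries AN ELEMENTARY PROOF OF THE ENERGY ESTIMATE FOR\\
HYPERBOLIC OPERATORS WITH ZYGMUND COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\small Colombini, Del Santo, Fanelli and M\'etivier showed that a strictly hyperbolic operator whose
second order coefficients are Zygmund continuous in time and space satisfies an energy estimate in
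$H^{1/2}\times H^{-1/2}$ with no loss of derivatives. We give a short proof of their theorem, which uses
neither paradifferential calculus nor dyadic decompositions. The energy is built from the
Dirichlet-to-Neumann map of an elliptic problem in imaginary time, and the main tool is the Lax--Milgram
lemma. The proof requires no regularity of the second order coefficients in the space variables.}

\subsubsection*{Keywords}
{\small Strictly hyperbolic operators, Zygmund regularity, energy estimates, Dirichlet-to-Neumann map,
Riccati equation.}

\subsubsection*{MSC 2020}
{\small 35L15, 35B45, 35R05.}

\section{Introduction}

We are concerned with a priori estimates, on a strip $[0,T]\times\R^N$, for operators with principal part
\[
\dd_t^2u-\dv\bigl(a(t,x)\nabla u\bigr),
\]
where the matrix $a=(a_{jk})$ is real, symmetric, bounded and uniformly positive definite. When $a$ is
Lipschitz continuous in $t$, multiplication by $\dd_tu$ gives an estimate in $H^1\times L^2$, however rough
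the dependence on $x$ may be.

Below the Lipschitz threshold, solutions may lose regularity. For log-Lipschitz coefficients the loss is
finite: this is due to Colombini, De Giorgi and Spagnolo \cite{CDGS} when $a=a(t)$, and to Colombini and
Lerner \cite{CL} when $a=a(t,x)$. Cicognani and Colombini \cite{CC} showed that no modulus of continuity
weaker than the Lipschitz one rules out a loss.

Conditions on second differences behave better. For $a=a(t)$, Tarama \cite{Tar} added a corrector to the
energy and obtained an estimate with no loss under an integral Zygmund condition; see \cite{GG} for a recent
study of such correctors. Colombini, Del Santo, Fanelli and M\'etivier \cite{CDSFM} then treated coefficients
which are Zygmund continuous in $(t,x)$, and proved that there is no loss in $H^{1/2}\times H^{-1/2}$. They
quantize Tarama's energy by a paradifferential calculus with parameters, work in logarithmic Sobolev spaces,
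and expand the resulting symbols to three orders, the first two of which cancel. The same calculus is used in
\cite{CDSF}, where other Sobolev exponents are reached for coefficients which are Lipschitz continuous in
$x$. We know of no proof of the result of \cite{CDSFM} by a different method.

Our purpose is to give an elementary one. We look for an approximate factorization of $\dd_t^2+A(t)$, where
$A=1-\dv(a\nabla\,\cdot\,)$. For any family of operators $M(t)$ one has
\begin{equation}\label{eq:factor}
\dd_t^2+A=(\dd_t+iM)(\dd_t-iM)-R,\qquad R:=M^2-iM'-A.
\end{equation}
Instead of computing a symbol for $M$, we extend $a$ to a function $\alpha$ of the complex time $t+is$, and
we let $M(t)$ be the Dirichlet-to-Neumann map of the elliptic equation
$\dd_s^2F=F-\dv(\alpha\nabla F)$ in the half-space $s>0$. If $F$ and $G$ are the solutions with boundary
values $f$ and $g$, a few lines of computation give the exact formula
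\[
\int (Rf)\,g\,dx=\iint_{s>0}(\dd_s\alpha-i\dd_t\alpha)\,\nabla F\cdot\nabla G\,dx\,ds .
\]
This identity replaces the symbolic calculus, and it accounts both for the hypothesis and for the exponent.
Indeed, the Zygmund condition allows one to choose $\alpha$ with $\dd_s\alpha-i\dd_t\alpha$ bounded, and
$H^{1/2}$ is the space of traces of $H^1$. So $R$ maps $H^{1/2}$ to $H^{-1/2}$, like a lower order term.
Since $a$ is never differentiated in $x$, it need only be measurable in that variable.

The ingredients have antecedents. Extensions with controlled $\bar\dd$-derivative were studied by Dyn'kin
\cite{Dyn}, and their link with the Zygmund class is known in quasiconformal theory \cite{RC,GS}. For smooth
coefficients, factorization through a Riccati equation is standard; see e.g.\ \cite{GOW}. The construction
closest to ours is that of G\'erard and Wrochna \cite{GW}, who, for analytic coefficients, pass to imaginary
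time and use Calder\'on projectors to split Cauchy data into positive and negative frequencies. The formula
for $R$ combines a Rellich identity (compare \cite{MM}, where such identities serve to factorize rough
elliptic operators) with the usual first variation of a Dirichlet-to-Neumann map. Finally, our energy is an
operator version of Tarama's. No result from any of these papers is used below.

\medbreak
The theorem is stated in Section \ref{s:main}. In Section \ref{s:tools} we construct $\alpha$ and $M$, and in
Section \ref{s:proof} we prove the estimate. Section \ref{s:strip} shows that it is enough to impose the
hypotheses for $0\le t\le T$.

\section{Hypotheses and main result}\label{s:main}

Let $T>0$ and $N\ge1$, and consider
\begin{equation}\label{eq:L}
Lu=\dd_t^2u-\dv\bigl(a(t,x)\nabla u\bigr)+b_0(t,x)\,\dd_tu+\sum_{j=1}^Nb_j(t,x)\,\dd_ju+c(t,x)\,u .
\end{equation}
The matrix $a$ is real and symmetric, continuous in $t$ and measurable in $x$. We suppose that there are
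constants $0<\lambda_0\le\Lambda_0$ and $K\ge0$ such that, for all $t\in\R$, $\tau\geq0$ and $x,\xi\in\R^N$,
\begin{gather}
\lambda_0|\xi|^2\le a(t,x)\xi\cdot\xi\le\Lambda_0|\xi|^2,\label{h:hyp}\\
|a(t+\tau,x)+a(t-\tau,x)-2a(t,x)|\le K\tau.\label{h:Z}
\end{gather}
Matrices are measured in the operator norm. For the lower order terms we suppose that, for some
$\theta>1/2$,
\begin{equation}\label{h:low}
b_0,\dots,b_N\in L^\infty([0,T];\mc C^\theta(\R^N)),\qquad c\in L^\infty([0,T]\times\R^N),
\end{equation}
where $\mc C^\theta$ is the space of bounded H\"older continuous functions.

We set $J=(1-\Delta)^{1/2}$ and write $\|f\|_\sigma=\|J^\sigma f\|_{L^2}$ for the norm of $H^\sigma(\R^N)$.
Functions are complex valued. We use both the bilinear pairing $\langle f,g\rangle=\int fg\,dx$ and the scalar
product $(f,g)=\langle f,\bar g\rangle$. The dot product on $\mathbb C^N$ is bilinear.

\begin{thm}\label{th:main}
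Assume \eqref{h:hyp}, \eqref{h:Z} and \eqref{h:low}. There are constants $C,\lambda>0$ such that every
$u\in\mc C^2([0,T];H^\infty(\R^N))$ satisfies
\begin{multline}\label{est:main}
\sup_{0\le t\le T}\Bigl(\|u(t)\|_{1/2}+\|\dd_tu(t)\|_{-1/2}\Bigr)\\
\le Ce^{\lambda T}\Bigl(\|u(0)\|_{1/2}+\|\dd_tu(0)\|_{-1/2}
+\int_0^Te^{-\lambda t}\|Lu(t)\|_{-1/2}\,dt\Bigr).
\end{multline}
The constant $C$ depends only on $\lambda_0$ and $\Lambda_0$, while $\lambda$ depends also on $K$, $N$,
$\theta$ and the norms in \eqref{h:low}.
\end{thm}

\begin{rem}
This contains the main theorem of \cite{CDSFM}, whose hypothesis is
\[
|a_{jk}(t+\tau,x+y)+a_{jk}(t-\tau,x-y)-2a_{jk}(t,x)|\le K_0(\tau+|y|)
\]
for all $\tau\ge0$ and $y\in\R^N$. Taking $y=0$ gives \eqref{h:Z} with $K=NK_0$. Under our weaker hypothesis
$Lu(t)$ belongs a priori only to $H^{-1}$, and the right-hand side of \eqref{est:main} is allowed to be
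infinite.
\end{rem}

\section{Tools}\label{s:tools}

From now on $C$ denotes positive constants depending only on $\lambda_0$ and $\Lambda_0$, and $p\sim q$ means
$C^{-1}q\le p\le Cq$. We fix an even, nonnegative function $\rho\in\mc C_0^\infty(]-1,1[)$ with $\int\rho=1$.

In Subsections \ref{ss:ext} and \ref{ss:DN} we assume, besides \eqref{h:hyp} and \eqref{h:Z}, that
\begin{equation}\label{h:smooth}
\text{$a$ is smooth in $t$, and each $\dd_t^ma$ is bounded on $\R\times\R^N$.}
\end{equation}
This serves only to justify differentiations: the bounds in \eqref{h:smooth} enter no estimate.

\subsection{Zygmund functions in complex time}\label{ss:ext}

We start from a classical property of the Zygmund class.

\begin{lemma}\label{l:affine}
Let $g$ be a continuous matrix valued function on an interval $I=[t-s,t+s]$, such that
$|g(r+\tau)+g(r-\tau)-2g(r)|\le K\tau$ whenever $\tau\geq0$ and $r\pm\tau\in I$. Let $\ell$ be the affine
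function which agrees with $g$ at the endpoints. Then $|g-\ell|\le Ks$ on $I$.
\end{lemma}

\begin{proof}
Put $h=g-\ell$, let $|h|$ attain its maximum $m$ at $r$, and let $\tau\le s$ be the distance from $r$ to the
nearest endpoint. One of the values $h(r\pm\tau)$ vanishes, and $h$ has the same second differences as $g$.
Hence $2m\le|h(r+\tau)+h(r-\tau)|+K\tau\le m+Ks$.
\end{proof}

The kernel $k=\rho-i\rho'$ satisfies $\int k(r)\,dr=1$ and $\int r\,k(r)\,dr=i$. For $s\ge0$ we define
\[
\alpha(t,s,x)=\int k(r)\,a(t+sr,x)\,dr .
\]
Applied to an affine function of $t$, this formula would give its value at $t+is$.

\begin{lemma}\label{l:alpha}
The complex matrix $\alpha$ is symmetric, $\alpha(t,0,x)=a(t,x)$, and
\[
|\alpha|\le C,\qquad \Re(\alpha\zeta\cdot\bar\zeta)\ge\lambda_0|\zeta|^2\quad(\zeta\in\mathbb C^N),\qquad
|\dd_s\alpha-i\dd_t\alpha|\le CK .
\]
\end{lemma}

\begin{proof}
The lower bound holds because $\Re k=\rho$ and because $a\zeta\cdot\bar\zeta$ is real and at least
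$\lambda_0|\zeta|^2$. Of the other assertions, only the last is not immediate. Fix $t$, $x$ and $s>0$, and
apply Lemma \ref{l:affine} to $g=a(\cdot,x)$. The function $\kappa(r)=(r-i)k(r)$ has integral zero and
$\ell'$ is constant, so
\[
\dd_s\alpha-i\dd_t\alpha=\int\kappa(r)\,(g-\ell)'(t+sr)\,dr=-\frac1s\int\kappa'(r)\,(g-\ell)(t+sr)\,dr .
\]
The norm of the right-hand side is at most $K\|\kappa'\|_{L^1}$.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}\label{ss:DN}

In order to deal with bounded operators only, we cut off the high frequencies. For $n\ge1$, let $\Pi_n$ be
the Fourier multiplier by the indicator function of $\{|\xi|\le n\}$, and let $X=\Pi_nL^2(\R^N)$, with the
scalar product of $L^2$. This space is stable under complex conjugation and under the powers of $J$, and all
Sobolev norms are equivalent on it. The formula $A(t,s)f=f-\Pi_n\dv(\alpha(t,s,\cdot)\nabla f)$ defines a
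bounded operator on $X$, and
\begin{equation}\label{eq:sym}
\langle A(t,s)f,g\rangle=\int(fg+\alpha\nabla f\cdot\nabla g)\,dx=\langle f,A(t,s)g\rangle
\qquad(f,g\in X).
\end{equation}
Since $a$ is real, $A(t):=A(t,0)$ is self-adjoint.

\begin{prop}\label{p:DN}
There is a $\mc C^1$ family $M(t)$ of bounded operators on $X$ such that, with $R(t)=M(t)^2-iM'(t)-A(t)$, one
has for all $t\in\R$ and $f,g\in X$
\begin{gather}
|(Mf,g)|\le C\|f\|_{1/2}\|g\|_{1/2},\qquad \Re(Mf,f)\ge C^{-1}\|f\|_{1/2}^2,\label{est:M}\\
|(Rf,g)|\le CK\|f\|_{1/2}\|g\|_{1/2}.\label{est:R}
\end{gather}
In particular, the constants do not depend on $n$.
\end{prop}

\begin{proof}
\emph{Step 1: the elliptic problem.} Let $V=H^1(]0,\infty[\,;X)$, with the norm
\[
\|F\|_V^2=\int_0^\infty\bigl(\|\dd_sF\|_0^2+\|JF\|_0^2\bigr)\,ds,
\]
and let $V_0=\{F\in V: F(0)=0\}$. Every $F\in V$ satisfies the trace inequality
\begin{equation}\label{est:trace}
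\|F(0)\|_{1/2}^2=-2\Re\int_0^\infty(JF,\dd_sF)\,ds\le\|F\|_V^2,
\end{equation}
and equality holds when $\dd_sF=-JF$. Consider on $V$ the symmetric bilinear form
\[
B_t(F,G)=\int_0^\infty\Bigl(\langle\dd_sF,\dd_sG\rangle+\langle A(t,s)F,G\rangle\Bigr)\,ds .
\]
By \eqref{eq:sym} and Lemma \ref{l:alpha},
\begin{equation}\label{est:B}
|B_t(F,G)|\le C\|F\|_V\|G\|_V,\qquad \Re B_t(F,\overline F)\ge C^{-1}\|F\|_V^2 .
\end{equation}
The Lax--Milgram lemma shows that $\Phi\mapsto B_t(\Phi,\cdot)$ is an isomorphism of $V_0$ onto its dual.
Given $f\in X$, we can therefore add to $F_0=e^{-sJ}f$ a unique element of $V_0$ so that the sum $F$ satisfies
\begin{equation}\label{eq:Dir}
F(0)=f,\qquad B_t(F,\Phi)=0\quad\text{for all }\Phi\in V_0 .
\end{equation}
We call $F$ the extension of $f$. Since $B_t(F,\overline F)=B_t(F,\overline{F_0})$ and
$\|F_0\|_V=\|f\|_{1/2}$, inequalities \eqref{est:trace} and \eqref{est:B} give
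\begin{equation}\label{est:F}
\|f\|_{1/2}\le\|F\|_V\le C\|f\|_{1/2}.
\end{equation}
By \eqref{h:smooth}, $t\mapsto B_t$ is $\mc C^1$ in norm. Hence so is the inverse of the above isomorphism,
and so is the operator $f\mapsto F$ from $X$ to $V$.

\smallskip
\emph{Step 2: definition of $M$.} By \eqref{eq:Dir}, $\dd_s^2F=A(t,s)F$ in the sense of distributions, so
that $F\in H^2(]0,\infty[\,;X)$. We set
\[
M(t)f=-\dd_sF(0).
\]
An integration by parts in $s$ gives
\begin{equation}\label{eq:Green}
\langle M(t)f,\Phi(0)\rangle=B_t(F,\Phi)\qquad\text{for all }\Phi\in V.
\end{equation}
Let $G$ be the extension of $g\in X$. The choice $\Phi=G$ shows that $M$ is bounded on $X$, is $\mc C^1$ in
$t$, and satisfies $\langle Mf,g\rangle=\langle f,Mg\rangle$. The choices $\Phi=\overline G$ and
$\Phi=\overline F$, together with \eqref{est:B} and \eqref{est:F}, give \eqref{est:M}.

\smallskip
\emph{Step 3: the Riccati equation.} Differentiate $\langle Mf,g\rangle=B_t(F,G)$ with respect to $t$. The
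boundary values $f$ and $g$ are fixed, so $\dd_tF$ and $\dd_tG$ belong to $V_0$. By \eqref{eq:Dir} and the
symmetry of $B_t$ they do not contribute, and we are left with
\begin{equation}\label{eq:var}
\langle M'f,g\rangle=\int_0^\infty\!\!\int\dd_t\alpha\,\nabla F\cdot\nabla G\,dx\,ds .
\end{equation}
Next, the equations $\dd_s^2F=A(t,s)F$ and $\dd_s^2G=A(t,s)G$ and the symmetry \eqref{eq:sym} imply
\[
\frac{d}{ds}\Bigl(\langle\dd_sF,\dd_sG\rangle-\langle A(t,s)F,G\rangle\Bigr)
=-\int\dd_s\alpha\,\nabla F\cdot\nabla G\,dx .
\]
The function in parentheses is integrable on $]0,\infty[$, as is its derivative, so it tends to zero at
infinity. Its value at $s=0$ is $\langle Mf,Mg\rangle-\langle A(t)f,g\rangle$. By the symmetry of $M$, we get
\begin{equation}\label{eq:Rellich}
\langle(M^2-A(t))f,g\rangle=\int_0^\infty\!\!\int\dd_s\alpha\,\nabla F\cdot\nabla G\,dx\,ds .
\end{equation}
Subtracting $i$ times \eqref{eq:var} from \eqref{eq:Rellich}, we find
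\[
\langle Rf,g\rangle=\int_0^\infty\!\!\int(\dd_s\alpha-i\dd_t\alpha)\,\nabla F\cdot\nabla G\,dx\,ds .
\]
By Lemma \ref{l:alpha} and \eqref{est:F}, the modulus of this integral is at most
$CK\|f\|_{1/2}\|g\|_{1/2}$. Replacing $g$ by $\bar g$ gives \eqref{est:R}.
\end{proof}

\subsection{Multiplication by H\"older functions}

For the first order terms we need a standard fact, whose proof we recall.

\begin{lemma}\label{l:mult}
If $\theta>1/2$, then $\|bf\|_{\pm1/2}\le C_{N,\theta}\|b\|_{\mc C^\theta}\|f\|_{\pm1/2}$.
\end{lemma}

\begin{proof}
We may suppose $\theta<1$. By Plancherel's theorem, $\|f\|_{1/2}^2$ is comparable, with constants depending on
$N$, to
\[
\|f\|_0^2+\int_{|y|\le1}\|f(\cdot+y)-f\|_0^2\,\frac{dy}{|y|^{N+1}} .
\]
Now $\|(bf)(\cdot+y)-bf\|_0\le\|b\|_{\mc C^\theta}\bigl(\|f(\cdot+y)-f\|_0+|y|^\theta\|f\|_0\bigr)$, and
$|y|^{2\theta-N-1}$ is integrable on the unit ball. This settles the case of $H^{1/2}$, and that of
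$H^{-1/2}$ follows by duality.
\end{proof}

\section{Proof of the energy estimate}\label{s:proof}

Let $L$ and $u$ be as in Theorem \ref{th:main}; we no longer assume \eqref{h:smooth}. We may suppose that the
right-hand side of \eqref{est:main} is finite. We write
\[
e_u(t)=\|u(t)\|_{1/2}+\|\dd_tu(t)\|_{-1/2},\qquad L_0u=\dd_t^2u-\dv(a\nabla u)+u .
\]
For $n\ge1$, put
\[
v=\Pi_nu,\qquad a_n(t,x)=\int\rho(r)\,a(t+r/n,x)\,dr .
\]
The matrix $a_n$ satisfies \eqref{h:smooth}, and it satisfies \eqref{h:hyp} and \eqref{h:Z} with the same
constants as $a$. Let $A(t)$, $M(t)$ and $R(t)$ be the operators on $X=\Pi_nL^2$ which Subsection
\ref{ss:DN} associates with $a_n$.

\subsection{Energy}

Let $P=(M+M^*)/2$. By \eqref{est:M}, this self-adjoint operator on $X$ is positive and invertible. We define
\[
w_+=v'-iMv,\qquad w_-=v'+iM^*v,\qquad z_\pm=P^{-1}w_\pm,
\]
and the energy
\[
E=E_++E_-,\qquad E_\pm=(P^{-1}w_\pm,w_\pm)=(Pz_\pm,z_\pm).
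\]

For $h\in X$, the norm $\|h\|_{-1/2}$ is the supremum of $|(h,g)|$ over the $g\in X$ with $\|g\|_{1/2}\le1$,
because $J^{-1}h\in X$. Thus, as operators from $(X,\|\cdot\|_{1/2})$ to $(X,\|\cdot\|_{-1/2})$, $M$ and
$M^*$ have norm at most $C$, while $R$ and $R^*$ have norm at most $CK$. Together with the lower bound in
\eqref{est:M}, this gives
\begin{equation}\label{est:z}
E_\pm^{1/2}\sim\|z_\pm\|_{1/2}\sim\|w_\pm\|_{-1/2}\le Ce_v .
\end{equation}
Conversely, $2iv=z_--z_+$ and $v'=w_++iMv$, so $e_v\le CE^{1/2}$. Therefore
\begin{equation}\label{est:equiv}
E(t)^{1/2}\sim e_v(t).
\end{equation}

\begin{rem}
For the scalar equation $v''+\omega(t)^2v=0$, an approximate solution of the Riccati equation is
$M=\omega+i\omega'/(2\omega)$. With this choice
$E/2=|\omega^{-1/2}v'-(\omega^{-1/2})'v|^2+|\omega^{1/2}v|^2$, which is Tarama's energy.
\end{rem}

\subsection{The truncated equation}

The function $v\in\mc C^2([0,T];X)$ solves
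\[
v''+A(t)v=f_n,\qquad f_n:=\Pi_nL_0u+\Pi_n\dv\bigl((a-a_n)\nabla u+a_n\nabla(u-\Pi_nu)\bigr).
\]
Since $\rho$ is even, \eqref{h:Z} gives $|a-a_n|\le K/n$. By Plancherel's theorem,
$\|\nabla(u-\Pi_nu)\|_0\le n^{-1}\|u\|_2$, and $\|\Pi_n\dv h\|_{-1/2}\le n^{1/2}\|h\|_0$ for every vector
field $h\in L^2$. Hence
\begin{equation}\label{est:f}
\|f_n(t)\|_{-1/2}\le\|L_0u(t)\|_{-1/2}+(K+\Lambda_0)\,n^{-1/2}\,\|u(t)\|_{2}.
\end{equation}

\subsection{Derivative of the energy}

The factorization \eqref{eq:factor}, and the same identity with $-M^*$ in place of $M$, read
\[
w_+'=-iMw_++Rv+f_n,\qquad w_-'=iM^*w_-+R^*v+f_n .
\]
Since $(P^{-1})'=-P^{-1}P'P^{-1}$, we have
\[
E_\pm'=2\Re(w_\pm',z_\pm)-\Re(M'z_\pm,z_\pm).
\]
Recall that $w_\pm=Pz_\pm$ and $2P=M+M^*$. As $MM^*$ and $M^*M$ are self-adjoint, every $z\in X$ satisfies
\[
2\Re(-iMPz,z)=\Im(M^2z,z)=2\Re(iM^*Pz,z).
\]
As $A(t)$ is self-adjoint, we also have $\Im(M^2z,z)-\Re(M'z,z)=\Im(Rz,z)$. It follows that
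\begin{align*}
E_+'&=\Im(Rz_+,z_+)+2\Re(Rv+f_n,z_+),\\
E_-'&=\Im(Rz_-,z_-)+2\Re(R^*v+f_n,z_-).
\end{align*}
By \eqref{est:R}, \eqref{est:z} and \eqref{est:equiv}, we conclude that
\begin{equation}\label{est:dE}
E'\le C\bigl(Ke_v+\|f_n\|_{-1/2}\bigr)E^{1/2}.
\end{equation}

\subsection{Final estimates}

Divide \eqref{est:dE} by $(E+\delta)^{1/2}$, integrate over $[0,t]$ and let $\delta\downarrow0$. In view of
\eqref{est:equiv} and of the inequality $e_v\le e_u$, the result is
\[
e_v(t)\le Ce_u(0)+C\int_0^t\bigl(Ke_u(\tau)+\|f_n(\tau)\|_{-1/2}\bigr)\,d\tau,
\]
with $C$ independent of $n$. As $n\to\infty$, $e_v(t)$ tends to $e_u(t)$, and the last term of \eqref{est:f}
tends to zero uniformly on $[0,T]$. Moreover, Lemma \ref{l:mult} and the bound
$\|(c-1)u\|_{-1/2}\le(1+\|c\|_{L^\infty})\|u\|_0$ show that, for almost every $t$,
\[
\|L_0u(t)\|_{-1/2}\le\|Lu(t)\|_{-1/2}+\beta\,e_u(t),
\]
where $\beta>0$ depends only on $N$, $\theta$ and the norms in \eqref{h:low}. With $\lambda=C(K+\beta)$, we
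obtain
\[
e_u(t)\le y(t):=Ce_u(0)+C\int_0^t\|Lu(\tau)\|_{-1/2}\,d\tau+\lambda\int_0^te_u(\tau)\,d\tau .
\]
Thus $y'\le\lambda y+C\|Lu\|_{-1/2}$ almost everywhere, and so
\[
e_u(t)\le Ce^{\lambda t}\Bigl(e_u(0)+\int_0^te^{-\lambda\tau}\|Lu(\tau)\|_{-1/2}\,d\tau\Bigr)
\qquad(0\le t\le T).
\]
This proves Theorem \ref{th:main}.\qed

\section{On coefficients given only on the strip}\label{s:strip}

As in \cite{CDSFM}, we have imposed the Zygmund condition for all $\tau\ge0$ and have mollified on the whole
time axis. For completeness we check that this is no restriction.

\begin{prop}
Estimate \eqref{est:main} remains true if $a$ is defined, and satisfies \eqref{h:hyp}, only for $t\in[0,T]$,
and if \eqref{h:Z} is assumed only when $t\pm\tau\in[0,T]$. In this case $\lambda$ may depend also on $T$.
\end{prop}

\begin{proof}
It suffices to extend $a$ to all $t\in\R$. We omit the variable $x$, in which all bounds are uniform. First
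extend $a$ to $[-T,2T]$ by
\[
a(-t)=2a(0)-a(t),\qquad a(T+t)=2a(T)-a(T-t)\qquad(0\le t\le T).
\]
Let $I=[t-\tau,t+\tau]\subset[-T,2T]$, with $0<\tau\le T/4$. If $I$ contains neither $0$ nor $T$, then
\eqref{h:Z} is inherited from $[0,T]$. If $0\in I$, let $\ell$ be the affine function which agrees with $a$ at
$0$ and $2\tau$. Then $a-\ell$ is odd on $[-2\tau,2\tau]\supset I$, so it is bounded there by $K\tau$, by
Lemma \ref{l:affine}. Hence \eqref{h:Z} holds with $4K$ in place of $K$. The case $T\in I$ is symmetric.

Lemma \ref{l:affine} also gives $|a(t)-a(0)|\le Kh+\Lambda_0t/h$ for $0<t\le h\le T$, and a similar bound near
$T$. Choosing first $h$ and then $\delta\in\,]0,T/2]$ small, we find that the eigenvalues of $a(t)$ lie in
$[\lambda_0/2,2\Lambda_0]$ for $-\delta\le t\le T+\delta$.

Take $\chi\in\mc C_0^\infty(]-\delta,T+\delta[)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,T]$, and put
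$\tilde a=\chi a+(1-\chi)\lambda_0\,\mathrm{Id}$. This matrix satisfies \eqref{h:hyp} on $\R$, with the
constants $\lambda_0/2$ and $2\Lambda_0$. If $\tau\le T/4$ and $[t-\tau,t+\tau]$ meets the support of $\chi$,
the second difference of $\tilde a$ is $\chi(t)$ times that of $a$, plus $O(\tau)$, because $a$ is bounded and
$\chi$ is Lipschitz continuous. If the interval misses the support, the second difference vanishes. For
$\tau>T/4$ it is $O(\tau)$ by boundedness. So $\tilde a$ satisfies \eqref{h:Z} on $\R$ with a larger constant,
and Theorem \ref{th:main} applies.
\end{proof}

\end{document}
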